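\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\la}{\mathtt{a}}
\newcommand{\lb}{\mathtt{b}}
\newcommand{\wc}{\mathtt{?}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\xb}{\bar{x}}

\title{Boyer--Moore Automata with $2^{m/2-o(m)}$ States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Boyer--Moore automaton of a pattern $P$ of length $m$ compares $P$ with a window of the text from right to left, and remembers every letter of the window that it has already read. Each of its states is a copy of $P$ in which some letters are replaced by wildcards. Knuth introduced this automaton in 1977, noted that it has fewer than $2^m$ states, and left open whether the number of states can be exponential in $m$.

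In this paper we show that it can, and we determine the exponent for all but the nearly constant patterns. We construct binary patterns whose automata have $2^{m/2-O(\sqrt m)}$ states, where only polynomial lower bounds were known. We also prove an upper bound of $2^{m/2+o(m)}$, over any alphabet, provided that the number of positions of $P$ that do not hold its most frequent letter tends to infinity. Without this condition we prove an upper bound of $O(2^{0.99m})$.
\end{abstract}

\section{Introduction}\label{sec:intro}
We study the number of states of the \emph{Boyer--Moore automaton}. Let $P=P[0]\cdots P[m-1]$ be a \emph{pattern} over an alphabet $\Sigma$. The algorithm of Boyer and Moore~\cite{BM77} searches a \emph{text} for $P$ by sliding a window of length $m$ from left to right, and inspecting each window from right to left. When the window moves, the algorithm forgets what it has read. In the postscript of~\cite{KMP77}, Knuth proposed a version that forgets nothing inside the window. This version never reads a text letter twice, and it always moves as far as its knowledge permits. Its cost is the size of the finite automaton that holds this knowledge.

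\paragraph{The automaton.}
Let $\wc\notin\Sigma$ be a \emph{wildcard}. A string $Q$ of length $m$ over $\Sigma\cup\{\wc\}$ is \emph{valid} if $Q[i]\in\{P[i],\wc\}$ for all $i$, and $Q$ contains at least one wildcard. The initial state is $\wc^m$. In state $Q$, the automaton reads the text letter under the rightmost wildcard of $Q$ and writes it in place of that wildcard. Let $Q'$ be the result. The automaton then takes the least $s\in[0,m]$ for which
\[
Q'[s]\,Q'[s+1]\cdots Q'[m-1]\,\wc^{s}
\]
is valid, moves to this string, and shifts the window by $s$. An occurrence is reported whenever $Q'=P$. For example, if $P=\mathtt{abab}$ then the letter $\la$ leads from $\mathtt{????}$ to $\mathtt{??a?}$ with shift $1$, and the letter $\lb$ then leads to $\mathtt{??ab}$ with shift $0$. The \emph{states} are the valid strings that are reachable from $\wc^m$. We denote their number by $N(P)$.

\paragraph{Related work.}
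Knuth~\cite{KMP77} observed that $N(P)<2^m$, and raised the question of whether the maximum of $N(P)$ is exponential in $m$. The question also appears in Galil's list of open problems in stringology~\cite{Galil85}. Baeza-Yates, Choffrut and Gonnet~\cite{BCG94} formalized the automaton, showed how to build it, and bounded its size for several classes of patterns. To the best of our knowledge, the largest lower bound proved so far is $\Omega(m^3)$; see~\cite{Bruyere91,BCG94}. Baeza-Yates, Bruy\`ere, Delgrange and Scheihing~\cite{BBDS09} searched for large automata by computer and conjectured a lower bound of $\Omega(m^6)$. Their data were compatible both with a maximum of $O(m^7)$ and with a maximum of $O(2^{0.4m})$. We know of no earlier upper bound of the form $O(c^m)$ with $c<2$.

Our lower bound passes through a Boolean recurrence that also describes the losing positions of \emph{subtraction games}; see the survey~\cite{LS24}. Golomb~\cite{Golomb66} treated this recurrence as a shift register. Its periods were studied by Alth\"ofer and B\"ultermann~\cite{AB95}, by Flammenkamp~\cite{Flammenkamp97}, whose experiments point to exponential growth, and by Mikl\'os and Post~\cite{MP23}, who proved superpolynomial growth for suitably chosen initial values. The construction closest to ours is that of Fink~\cite{Fink12}, who simulated circuits of NOR gates in three-dimensional games of this kind.

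\subsection{New results}
Our first result answers Knuth's question.

\begin{theorem}\label{thm:lower}
For all integers $m$ and $1\le k\le m/2$ there is a pattern $P\in\{\la,\lb\}^m$ with exactly $k$ occurrences of $\lb$ such that
\[
N(P)\ge 2^{m/2-O(k+m/k)}.
\]
In particular, there are binary patterns of length $m$ with $N(P)\ge 2^{m/2-O(\sqrt m)}$.
\end{theorem}

The states counted in the proof produce pairwise different sequences of future shifts. So the bound also holds for the smallest automaton that performs the same shifts.

Our second result shows that the constant $1/2$ is not an artifact of the construction. Let $k(P)$ be the number of positions of $P$ that do not hold its most frequent letter.

\begin{theorem}\label{thm:upper}
Let $P$ be a pattern of length $m$ over any alphabet, with $k=k(P)\ge2$. Then
\[
N(P)\le 2^{m/2+O\left(m\,(\log k/k)^{1/3}\right)}.
\]
\end{theorem}

\begin{corollary}\label{cor:tight}
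If $k=k(m)$ satisfies $k\to\infty$ and $k=o(m)$, then the maximum of $N(P)$ over the patterns of length $m$ with $k(P)=k$ is $2^{m/2\pm o(m)}$.
\end{corollary}

Theorem~\ref{thm:upper} does not give the exponent $1/2$ when $k(P)$ is bounded, and we do not know whether such patterns can exceed this exponent. We do show that no pattern comes close to $2^m$.

\begin{theorem}\label{thm:all}
Every pattern $P$ of length $m$, over any alphabet, satisfies $N(P)=O(2^{0.99m})$.
\end{theorem}

\subsection{Technical Overview}
The states of the automaton are patterns with wildcards, and our approach has parallels in the work of Golan, Kopelowitz and Porat~\cite{GKP17} on matching such patterns in a stream. As in that work, a text location is a \emph{candidate} as long as the letters read so far do not rule out an occurrence there. The automaton always works on the leftmost candidate that it has not yet handled, and we follow the candidates rather than the states.

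\paragraph{Overview of the proof of Theorem~\ref{thm:lower}.}
A key step in~\cite{GKP17} is to write the pattern and the text as matrices with $q$ columns, called \emph{offset patterns} and \emph{offset texts}. The number $q$ is chosen so that the wildcards fall into a small fraction of the columns, and the other columns can then be handled as if there were no wildcards. We use a similar decomposition to design a pattern. Its letters $\lb$ fall into $O(1)$ of the $q$ columns. Consequently, a letter read on behalf of a candidate in column $c$ can only eliminate candidates in $O(1)$ columns near $c$. We regard the rows as time, and each column of candidates as a sequence of bits.

A candidate survives if and only if none of certain earlier candidates survived, so a column behaves like a NOR gate. Following Fink~\cite{Fink12}, we place gates at positions with distinct differences, and we add constraints that suppress the unused positions. This method needs $\Omega(g^2)$ columns for $g$ gates, so it cannot by itself approach the exponent $1/2$. We use it only for a control unit of constant size. Almost all the remaining even columns form one long delay line, which a single letter $\lb$ keeps moving and which holds almost $m/2$ bits. The control unit runs a binary counter on these bits. The main difficulty is to suppress the unused columns, from the very first row, without damaging the delay line.

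\paragraph{Overview of the proof of Theorem~\ref{thm:upper}.}
The space analysis of~\cite{GKP17} describes a group of overlapping candidates through the rightmost candidate and a constant number of violating positions. A similar description shows that the text can supply only $O(\log m)$ new bits while the window advances by $m$. It is therefore enough to find, in the recent past, $m$ consecutive locations whose surviving candidates can be described with about $m/2$ bits. If some recently inspected window ended with a letter other than the most frequent letter of $P$, then that letter eliminated half of the next $m$ locations. Otherwise the surviving candidates form an independent set in a nearly regular graph, and we apply the container method for such graphs~\cite{KW82,Alon91,Sapozhenko01}. Theorem~\ref{thm:all} is proved along the same lines in Appendix~\ref{app:all}.

\section{Preliminaries}\label{sec:prelim}
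All intervals are intervals of integers, and logarithms are in base $2$. For a set $A$ of integers, $A-A=\{a-a' : a,a'\in A\}$.

\subsection{Visits and blocks}
The automaton never reads a text position twice, so every state appears in the run on some infinite text $T=T[0]T[1]\cdots$. Fix such a run. A location $z$ is \emph{visited} if at some time the window is $[z,z+m)$. Let $Z$ be the set of visited locations. Then $0\in Z$, and consecutive elements of $Z$ differ by at most $m$.

For $z\in Z$, the \emph{entry state} $Q_z$ is the state at the moment the window arrives at $z$. Every state is obtained from an entry state by replacing its $j$ rightmost wildcards with the letters of $P$, for some $0\le j<m$. Hence $N(P)$ is at most $m$ times the number of entry states.

For $z\in Z$, let $\ell(z)$ be the largest $j\in[z,z+m)$ with $T[j]\ne P[j-z]$, and let $\ell(z)=z$ if there is no such $j$. The \emph{block} of $z$ is the interval $I_z=[\ell(z),z+m)$.

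\begin{lemma}\label{lem:blocks}
The positions read up to the end of the visit to $z\in Z$ are those in the blocks $I_u$ with $u\in Z$ and $u\le z$. A location $z\ge0$ is visited if and only if $T[j]=P[j-z]$ for all $j\ge z$ that belong to a block $I_u$ with $u\in Z$ and $u<z$.
\end{lemma}
\begin{proof}
When the window arrives at $z$, all known letters in it agree with $P$. The automaton reads the unknown positions from right to left until it finds a mismatch or none are left. So it reads exactly the unknown positions of $I_z$, and the first statement follows by induction. The window then moves to the first later location that agrees with all known letters. This gives the second statement.
\end{proof}

\subsection{A constant text}
Let $S\subseteq[1,m)$ be a set, whose elements we call \emph{gaps}. Let $P_S\in\{\la,\lb\}^m$ have the letter $\lb$ exactly at position $m-1$ and at the positions $m-1-s$ for $s\in S$. Define $x(z)=0$ for $z<0$, and for $z\ge0$ let
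\begin{equation}\label{eq:rec}
x(z)=\begin{cases}1&\text{if $x(z-s)=0$ for all $s\in S$,}\\0&\text{otherwise.}\end{cases}
\end{equation}

\begin{lemma}\label{lem:constant}
In the run of the automaton of $P_S$ on the text $\la\la\la\cdots$, a location $z$ is visited if and only if $x(z)=1$. If $z$ and $z'$ are visited and $Q_z=Q_{z'}$, then $x(z+j)=x(z'+j)$ for all $j\ge0$.
\end{lemma}
\begin{proof}
Since $P_S$ ends with $\lb$, the block of every $u\in Z$ is $\{u+m-1\}$. The letter $\la$ at this position disagrees with the pattern placed at $z\in(u,u+m)$ if and only if $z-u\in S$. So by Lemma~\ref{lem:blocks} the indicator of $Z$ satisfies~\eqref{eq:rec}. The automaton reads only the letter $\la$, and therefore its current state determines all of its future shifts.
\end{proof}

\section{A Counting Network}\label{sec:network}
We first describe the control unit, without reference to patterns.

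\begin{definition}
A \emph{network} consists of \emph{gates} $g_0,\dots,g_r$ and a set of \emph{wires}. A wire is a triple $(i,j,\delta)$ with $0\le i\le r$, $1\le j\le r$ and an integer \emph{delay} $\delta\ge0$, where $i<j$ if $\delta=0$. Each gate has a value $g_j(t)\in\{0,1\}$ at every integer time $t$, and this value is $0$ for $t<0$. The values of the \emph{input} $g_0$ at times $t\ge0$ are given. For $j\ge1$ and $t\ge0$, we have $g_j(t)=1$ if and only if $g_i(t-\delta)=0$ for every wire $(i,j,\delta)$. The gate $g_r$ is the \emph{output}.
\end{definition}

The second property in the following lemma says that the network counts when its output is fed back through a delay line. The first property will allow the two ends of the delay line to suppress unused columns.

\begin{lemma}\label{lem:counter}
There is a constant $r$ such that for all coprime integers $2\le B\le L$ there is a network with gates $g_0,\dots,g_r$, with $O(1)$ wires, and with delays at most $L$, that has the following properties.
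\begin{enumerate}
\item For every input, $g_r(t)=1$ whenever $t\ge0$ is a multiple of $B$.
\item If $g_0(t-1)=g_r(t-BL)$ for all $t\ge BL$, then the words
\[
W_i=g_r(iBL)\,g_r(iBL+1)\cdots g_r(iBL+BL-1),\qquad 0\le i<2^{(B-1)L},
\]
are pairwise distinct.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the following sequences, which are $0$ for $t<0$ and for $t\ge0$ are given by
\begin{align*}
\mathrm{one}(t)&=1,\\
\mathrm{first}(t)&=\neg\,\mathrm{one}(t-1),\\
\mathrm{tick}_B(t)&=\mathrm{first}(t)\vee \mathrm{tick}_B(t-B),\\
\mathrm{tick}_L(t)&=\mathrm{first}(t)\vee \mathrm{tick}_L(t-L),\\
\mathrm{carry}(t)&=\bigl(\mathrm{tick}_B(t)\wedge \mathrm{tick}_L(t)\bigr)\vee\bigl(\mathrm{carry}(t-1)\wedge(\mathrm{tick}_B(t)\vee g_0(t-1))\bigr),\\
\mathrm{out}(t)&=\mathrm{tick}_B(t)\vee\bigl(g_0(t-1)\oplus \mathrm{carry}(t-1)\bigr).
\end{align*}
The first line is a gate with no incoming wires. Each further line is a fixed Boolean function of current values of earlier lines and of values delayed by $1$, $B$ or $L$. We replace each of these functions by a fixed circuit of NOR gates, and we number the gates in topological order of the wires of delay $0$, ending with $g_r=\mathrm{out}$.

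\medskip\noindent\textbf{Property 1.}
For $t\ge0$ we have $\mathrm{tick}_B(t)=1$ if and only if $B\mid t$, and then $\mathrm{out}(t)=1$.

\medskip\noindent\textbf{Property 2.}
Delete from $W_i$ the $L$ bits whose times are multiples of $B$. Let $V_i$ be the number represented by the remaining $(B-1)L$ bits, with the least significant bit first. Fix $i\ge1$ and consider the times $t\in[iBL,(i+1)BL)$. Since $B$ and $L$ are coprime, both ticks equal $1$ only at $t=iBL$, where the carry is set to $1$. At the other multiples of $B$ the carry is unchanged. At all remaining times,
\[
\mathrm{out}(t)=\mathrm{out}(t-BL)\oplus\mathrm{carry}(t-1),\qquad
\mathrm{carry}(t)=\mathrm{out}(t-BL)\wedge\mathrm{carry}(t-1).
\]
Thus $V_i\equiv V_{i-1}+1\pmod{2^{(B-1)L}}$.
\end{proof}

\section{The Columns}\label{sec:columns}
Fix coprime integers $8\le B\le L$ with $B$ even, and the network of Lemma~\ref{lem:counter}. In this section we define a number of columns $q$ and a set of gaps $S$. The location $tq+c$, where $0\le c<q$, lies in \emph{row} $t$ and \emph{column} $c$.

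\paragraph{Sites.}
Let $y_0=0$, let $y_i=12\cdot4^{i-1}$ for $1\le i\le 2r+5$, and let $Y=\{y_0,\dots,y_{2r+5}\}$. A sum of three elements of $Y$ determines the multiset of its summands, as is seen by dividing by $12$ and reading the digits in base $4$. In particular, every nonzero element of $Y-Y$ has a unique representation $y_i-y_j$.

\begin{lemma}\label{lem:sites}
For every integer $y\notin Y$ there is $y'\in\{y_0,y_1,y_2\}$ with $y-y'\notin Y-Y$. If $y>0$ then $y'$ can be chosen smaller than $y$.
\end{lemma}
\begin{proof}
Suppose that $y-y_i=u_i-v_i$ with $u_i,v_i\in Y$ for each $i\in\{0,1,2\}$. Since $y\notin Y$, we have $v_0\notin\{y_0,u_0\}$. For $i\in\{1,2\}$ we have $y_0+u_0+v_i=y_i+u_i+v_0$, so the two sides have the same summands. This forces $v_0=v_i$, and then $u_0=y_i$. Hence $y_1=y_2$, a contradiction.

The second statement is now clear for $y>y_2=48$. The only elements of $Y-Y$ in $(0,48)$ are $12$ and $36$, and $12\in Y$. So for $0<y<48$ we take $y'=0$, unless $y=36$, in which case we take $y'=12$.
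\end{proof}

\paragraph{Control columns.}
Let $h=y_{2r+5}$. The \emph{sites} are the triples $\{y_i,y_i+1,y_i+2\}$ for $0\le i\le 2r+4$, and the singleton $\{h\}$. Their union $C\subseteq[0,h]$ is the set of \emph{control columns}. Notice that
\begin{equation}\label{eq:diff}
C-C\subseteq\{y+e : y\in Y-Y,\ -2\le e\le2\},
\end{equation}
and that all elements of $Y-Y$ are multiples of $12$. Each gate $g_j$ is assigned an even column $E_j$ and an odd column $O_j$:
\[
E_0=y_3+2,\qquad E_j=y_{2j+3}\quad(1\le j\le r),\qquad O_j=y_{2j+4}+1\quad(0\le j\le r).
\]
The smallest odd control column is $1$, the largest is $O_r$, and $h>O_r+3$.

\paragraph{Data columns.}
Let $w=2h+1$. The \emph{data columns} are the even numbers
\[
D_j=O_r+w+2(j-1),\qquad 1\le j\le B-3,
\]
and the number of columns is $q=D_{B-3}+w-1$. Thus $q$ is even and $q>2w$. Since $h$ is an absolute constant, $q=2B+O(1)$. The control columns and the data columns are \emph{live}, and all other columns are \emph{dead}. The delay line consists of the data columns followed by three control columns, which we denote by
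\[
D_{B-2}=1,\qquad D_{B-1}=y_3,\qquad D_B=E_0 .
\]

\paragraph{The gaps.}
A \emph{link} is one of the following triples: $(1,y_3,L)$; $(y_3,O_0,L)$; and, for each wire $(i,j,\delta)$, the two triples $(E_i,O_j,\delta)$ and $(O_i,E_j,\delta)$. The two columns of a link lie in different sites, and exactly one of them is odd. Let
\[
U=\{\sigma : \sigma\text{ is odd},\ |\sigma|<w,\ \sigma\notin C-C\}.
\]
By~\eqref{eq:diff} we have $3,5\in U$, while $1\notin U$. The set $S$ consists of the following gaps.
\begin{itemize}
\item \textbf{The belt:} $Lq+2$.
\item \textbf{The port:} $(L-1)q+w$.
\item \textbf{Link gaps:} $\delta q+(c'-c)$ for each link $(c,c',\delta)$.
\item \textbf{Masks:} all positive numbers $jq+\sigma$ with $\sigma\in U$ and $j\in[0,B]\cup\{L,L+1\}$.
\item \textbf{Padding:} an arbitrary subset of $\{jq+3 : 0\le j\le L\}$.
\end{itemize}
A link $(c,c',0)$ leads to a later site, so its gap is at least $10$. It follows that all gaps lie in $[3,(L+2)q)$. Apart from the padding there are $O(B)$ gaps. Each gap is written above as $jq+\sigma$ with $-w<\sigma\le w$, and we call $\sigma$ its \emph{offset}. In particular, the letters $\lb$ of $P_S$ occupy only $O(1)$ residue classes modulo $q$. Every gap other than the belt has an odd offset.

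\section{The Pattern of Theorem~\ref{thm:lower}}\label{sec:lower}
Let $\xb$ be the sequence that is $0$ on negative locations and on dead columns, and that obeys rule~\eqref{eq:rec}, with $\xb$ in place of $x$, on the nonnegative locations of the live columns. We write $\xb_t(c)=\xb(tq+c)$. We first show that $\xb$ runs the counter, and then that $\xb=x$.

\subsection{The live columns}
The \emph{constant columns} are $0$, $y_1$, $y_1+1$, $y_2$, $y_2+1$ and $h$. The \emph{working columns} are the constant columns, the columns $D_1,\dots,D_B$, and the columns $E_j$ and $O_j$. We say that $(c,c',\delta)$ is an \emph{arc} if $c$ is live, $c'$ is working, and $\delta q+c'-c\in S$. For a working column $c'$ and $t\ge0$, the definition of $\xb$ gives
\begin{equation}\label{eq:arcs}
\xb_t(c')=1\iff \xb_{t-\delta}(c)=0\text{ for every arc }(c,c',\delta).
\end{equation}

\begin{lemma}\label{lem:arcs}
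The arcs are exactly the links, the triple $(O_r,D_1,L-1)$, and the triples $(D_j,D_{j+1},L)$ for $1\le j<B$.
\end{lemma}
\begin{proof}
Every link is an arc by the definition of the link gaps, and $(D_{B-2},D_{B-1},L)$ is a link. We go over the gaps and find all the arcs that they create.

The pairs of live columns with $c'\equiv c+2\pmod q$ are the pairs of consecutive data columns and the pairs $(y_i,y_i+2)$ with $i\le 2r+4$. Among the columns $y_i+2$, only $y_3+2=D_B$ is working. So the belt creates the arcs $(D_j,D_{j+1},L)$ for $j\le B-4$ and for $j=B-1$.

Consider any other gap, with offset $\sigma$, and live columns $c,c'$ with $c'-c\equiv\sigma\pmod q$. Since $\sigma$ is odd and $q$ is even, one of $c,c'$ is odd, and so it is a control column in $[1,O_r]$.

Suppose that the other one is a data column. Since $D_1-O_r=w$ and $D_{B-3}-1=q-w$, the residue $(c'-c)\bmod q$ lies in $[w,q-w]$. As $-w<\sigma\le w$, this residue must be $w$ and $\sigma=w$. So the gap is the port, and $(c,c')$ is either $(O_r,D_1)$ or $(D_{B-3},1)$. These give the arcs $(O_r,D_1,L-1)$ and $(D_{B-3},D_{B-2},L)$.

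Suppose now that $c,c'\in C$. Since $h+w<q$, we have $c'-c=\sigma$. So $\sigma\notin U$ and $\sigma\ne w$, and the gap comes from a link $(c_0,c_0',\delta)$ with $c_0'-c_0=c'-c$. By the uniqueness of differences in $Y$, the column $c$ lies in the site of $c_0$, and $c'$ lies in the site of $c_0'$. One of $c_0,c_0'$ is the middle element of its site, so $c-c_0=c'-c_0'\in\{-1,0,1\}$. The column $c_0'$ is $y_3$, or some $O_j$, or some $E_j$ with $j\ge1$. In each case neither $c_0'-1$ nor $c_0'+1$ is working. Hence the only arc created by this gap is the link itself.
\end{proof}

\begin{lemma}\label{lem:live}
Run the network on the input $g_0(t)=\xb_t(E_0)$. The following hold for all $t\ge0$.
\begin{enumerate}
\item $\xb_t(c)=1$ for every constant column $c$.
\item $\xb_t(E_j)=\xb_t(O_j)=g_j(t)$ for $0\le j\le r$.
\item Let $1\le j\le B$. If $t<jL-1$ then $\xb_t(D_j)=1$ if and only if $\lfloor t/L\rfloor$ is even. If $t\ge jL-1$ then $\xb_t(D_j)=g_r(t-jL+1)\oplus(j\bmod2)$.
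\end{enumerate}
\end{lemma}
\begin{proof}
We use~\eqref{eq:arcs} and Lemma~\ref{lem:arcs}. No arc enters a constant column, which proves the first item.

Both $\xb_t(E_0)$ and $\xb_t(O_0)$ equal $\neg\,\xb_{t-L}(y_3)$, so the second item holds for $j=0$. For $j\ge1$, the arcs that enter $E_j$, and likewise those that enter $O_j$, correspond to the wires that enter $g_j$. The second item follows by induction on $t$ and, for a fixed $t$, on $j$.

Finally, $\xb_t(D_1)=\neg\,g_r(t-L+1)$ and $\xb_t(D_{j+1})=\neg\,\xb_{t-L}(D_j)$. Since all values at negative times are $0$, the third item follows by induction on $j$.
\end{proof}

\subsection{The dead columns}
The \emph{anchors} are the constant columns together with $O_r$, $D_{B-2}=1$ and $D_B=E_0$. The last three carry the contents of the counter. Nevertheless, they take the value $1$ often enough for the masks to be effective.

\begin{lemma}\label{lem:anchors}
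Let $a$ be an anchor. Then $\xb_0(a)=1$, and for every $t\ge1$ there is $j\in[1,B]\cup\{L+1\}$ with $\xb_{t-j}(a)=1$.
\end{lemma}
\begin{proof}
For the constant columns and for $O_r$, this follows from Lemma~\ref{lem:live} and Property~1 of Lemma~\ref{lem:counter}. Let $a=D_i$ with $i\in\{B-2,B\}$, so that $i$ is even. We apply the third item of Lemma~\ref{lem:live}, which immediately gives $\xb_0(a)=1$.

If $t-1<iL-1$ then we take $j=1$ when $\lfloor(t-1)/L\rfloor$ is even, and $j=L+1$ when it is odd. If $t-1\ge iL-1$ then let $t'$ be the largest number of the form $iL-1+nB$, with $n\ge0$, that is at most $t-1$. We have $\xb_{t'}(a)=g_r(nB)=1$ and $t-t'\in[1,B]$.
\end{proof}

\begin{lemma}\label{lem:dead}
For every location $z\ge0$ in a dead column there is $s\in S$ with $\xb(z-s)=1$. Consequently, $\xb=x$.
\end{lemma}
\begin{proof}
The first statement says that $\xb$ obeys rule~\eqref{eq:rec} on the dead columns as well, so it implies the second. Write $z=tq+c$ with $1-w<c\le D_{B-3}$. This range is a complete set of residues modulo $q$. We have $t\ge0$, and $c\ge0$ if $t=0$.

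Suppose first that $c\ge D_1+4$. Since $z$ is in a dead column, $c$ is odd. So $c-5=D_j$ and $c-3=D_{j+1}$ are data columns. One of $\xb_t(D_{j+1})$ and $\xb_{t-L}(D_j)$ equals $1$, and therefore one of the masks $3$ and $Lq+5$ is as required.

From now on $c\le D_1+3$. It is enough to find a column $a$ with $c-a\in U$ such that
\begin{itemize}
\item if $t\ge1$ then $a$ is an anchor, and
\item if $t=0$ then $a<c$ and $\xb_0(a)=1$.
\end{itemize}
Indeed, we can then use the mask $jq+(c-a)$, where $j$ is given by Lemma~\ref{lem:anchors} if $t\ge1$, and $j=0$ if $t=0$.

\medskip\noindent\textbf{Case 1: $c>2h$.}
If $c$ is even then $c\le D_1-2=O_r+w-2$, and we take $a=O_r$. If $c$ is odd then we take $a=h$, and use $c\le O_r+w+3<h+w$. In both cases $c-a$ is odd and $h<c-a<w$, so $c-a\in U$.

\medskip\noindent\textbf{Case 2: $c<-h$.}
Here $t\ge1$. We take the $a\in\{0,1\}$ for which $c-a$ is odd. Then $-w<c-a<-h$, so $c-a\in U$.

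\medskip
In the remaining cases $-h\le c\le 2h$, so $|c-a|<w$ for all $a\in C$. Write $c=y+i$, where $y$ is a multiple of $6$ and $0\le i\le5$. If $t=0$ then $y\ge0$.

\medskip\noindent\textbf{Case 3: $i\ge3$.}
We take $a=0$ if $i=3$, and $a=1$ if $i=4$. If $i=5$ then we take $a=E_0$ when $t\ge1$, and $a=2$ when $t=0$. Notice that $\xb_0(2)=1$, because column $2$ is live and all gaps are at least $3$. In each case $c-a\equiv3\pmod6$, so $c-a\in U$ by~\eqref{eq:diff}. If $t=0$ then $a\le2<c$.

\medskip\noindent\textbf{Case 4: $i\le2$ and $y\notin Y$.}
Let $y'$ be given by Lemma~\ref{lem:sites}. Both $y'$ and $y'+1$ are anchors, and we let $a$ be the one for which $c-a$ is odd. Then $c-a=y-y'\pm1$, where $y-y'$ is a multiple of $6$ that is not in $Y-Y$. So $c-a\in U$ by~\eqref{eq:diff}. If $t=0$ then $y>0$, so $y'<y$ and $a<c$.

\medskip\noindent\textbf{Case 5: $i\le2$ and $y\in Y$.}
Since $c\notin C$, we have $y=h$ and $i\in\{1,2\}$. We take $a=i-1$. Then $c-a=h+1\in U$.
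\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}
\paragraph{Counting the states.}
Let $m\ge(L+2)q$, so that $P_S$ is defined, and run its automaton on $\la\la\la\cdots$. By Lemma~\ref{lem:dead}, the sequence $x$ is described by Lemma~\ref{lem:live}. The third item of that lemma, with the even index $j=B$, gives $g_0(t-1)=g_r(t-BL)$ for all $t\ge BL$. So the words $W_i$ of Lemma~\ref{lem:counter} are pairwise distinct.

Let $z_i=iBLq$. This location is in column $0$, so it is visited. The word $W_i$ consists of the values $x(z_i+tq+O_r)$ for $0\le t<BL$. By Lemma~\ref{lem:constant}, the entry states $Q_{z_i}$ for $0\le i<2^{(B-1)L}$ lead to different sequences of shifts and are pairwise distinct. Hence
\begin{equation}\label{eq:count}
N(P_S)\ge2^{(B-1)L}.
\end{equation}

\paragraph{Choosing the parameters.}
Given $m$ and $k$, let $\mu=\min\{k,m/k\}$. Then $\mu\le\sqrt m$ and $m/\mu=\max\{k,m/k\}$. Let $\lambda$ be a sufficiently large absolute constant. If $\mu<8\lambda$ then $k+m/k=\Omega(m)$, and the claimed bound holds for every pattern.

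Otherwise, let $B\ge8$ be the largest power of two that is at most $\mu/\lambda$. Recall that $q=2B+O(1)$ does not depend on $L$, and that without padding $|S|=O(B)$. For $\lambda$ large enough, this gives $q\le\mu/8$ and $|S|\le k-1$. Let $L$ be the largest odd integer with $(L+2)q\le m$. Then $L$ is coprime to $B$, and
\[
L>m/q-4\ge4m/\mu\ge\max\{B,k\}.
\]
The padding offers $L+1>k$ different gaps, so we can choose it to make $|S|=k-1$. Then $P_S$ has exactly $k$ occurrences of $\lb$, and by~\eqref{eq:count},
\[
\log N(P_S)\ge(B-1)\Bigl(\frac{m}{2B+O(1)}-4\Bigr)=\frac m2-O\Bigl(\frac mB+B\Bigr)=\frac m2-O\Bigl(k+\frac mk\Bigr).
\]
Taking $k=\lfloor\sqrt m\rfloor$ gives the second statement of Theorem~\ref{thm:lower}.\qed

\section{The Bound of Theorem~\ref{thm:upper}}\label{sec:upper}
We return to an arbitrary pattern $P$, which is fixed throughout this section. All counts below are taken over all texts. In Section~\ref{sec:history} we reduce counting states to describing the visited locations in one recent interval of length $m$. In Section~\ref{sec:proof-upper} we find an interval with a short description.

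\subsection{Recovering a state from its history}\label{sec:history}

\begin{lemma}\label{lem:history}
For $z\in Z$, the entry state $Q_z$ is determined by the set $\{z-u : u\in Z,\ z-m<u<z\}$.
\end{lemma}
\begin{proof}
A state is determined by the positions of its wildcards. By Lemma~\ref{lem:blocks}, the known positions of the window at $z$ are those in $I_u\cap[z,\infty)$ for $u\in Z\cap(z-m,z)$, and at each such position $j$ we have $T[j]=P[j-z]$. Therefore $I_u\cap[z,\infty)=[j^*,u+m)$, where $j^*$ is the largest $j\in[z,u+m)$ with $P[j-z]\ne P[j-u]$, and $j^*=z$ if there is no such $j$. Relative to $z$, this interval depends only on $z-u$.
\end{proof}

\begin{lemma}\label{lem:branching}
Let $K\ge1$ be an integer. Given $Q_z$, there are at most $(3m^4)^{2K}$ possible entry states $Q_v$ of locations $v\in Z\cap[z,z+Km]$.
\end{lemma}
\begin{proof}
Suppose first that $z<v\le z+m$. Let $u\in Z\cap[z,v)$ minimize $\ell(u)$, and let $j$ be a position that is read during a visit to a location in $[z,v)$. If $j\ge v$ then $T[j]=P[j-v]$ by Lemma~\ref{lem:blocks}. If $j<v$ then $\ell(u)\le j<u+m$, and so $T[j]=P[j-u]$ unless $j=\ell(u)$. Thus we can replay the run from $Q_z$ to $Q_v$ if we know $v-z$, $u-z$, $\ell(u)-u$ and the letter $T[\ell(u)]$. Each of the three numbers has $m$ possible values. All letters that do not occur in $P$ cause the same transitions, so there are at most $m+1$ cases for the letter. Together with $v=z$, this leaves at most $m^3(m+1)+1\le3m^4$ possibilities for $Q_v$.

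In general, we go from $z$ to $v$ in hops. From $z'$ we hop to the largest visited location that is at most $\min\{z'+m,v\}$. Any two consecutive hops either reach $v$ or advance by more than $m$. So $2K$ hops suffice.
\end{proof}

For $u\ge0$, the \emph{trace} at $u$ is the set $Z_u=\{j\in[0,m) : u+j\in Z\}$. Let $\F$ be a family of subsets of $[0,m)$. A location $z\in Z$ is \emph{$(\F,K)$-covered} if $z<Km$, or if $Z_u\in\F$ for some $u\in[z-Km,z-m]$.

\begin{lemma}\label{lem:covered}
The $(\F,K)$-covered locations have at most $(m|\F|+1)(3m^4)^{2K}$ distinct entry states.
\end{lemma}
\begin{proof}
If $z<Km$ then we apply Lemma~\ref{lem:branching} to $Q_0=\wc^m$. Otherwise, let $u$ be as in the definition, and let $z^*$ be the first visited location that is at least $u+m$. Then $z^*\le z$ and $z^*<u+2m$. By Lemma~\ref{lem:history}, the state $Q_{z^*}$ is determined by $Z_u$ and $z^*-u$, so it has at most $m|\F|$ possible values. We apply Lemma~\ref{lem:branching} to each of them.
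\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}\label{sec:proof-upper}
Let $\alpha$ be a most frequent letter of $P$, and from now on let
\[
S=\{s\in[1,m) : P[m-1-s]\ne\alpha\},\qquad d=|S|\in\{k-1,k\}.
\]
A location $u\in Z$ is \emph{ordinary} if $T[u+m-1]=\alpha$, and \emph{exceptional} otherwise. A set of integers is \emph{independent} if no two of its elements differ by an element of $S$.

\begin{lemma}\label{lem:dichotomy}
Every set of ordinary locations is independent. Moreover, there is a family $\F_0$ of size at most $m2^{m/2}$ that contains the trace at every exceptional location.
\end{lemma}
\begin{proof}
Let $u\in Z$ and $\beta=T[u+m-1]$. Since $u+m-1\in I_u$, Lemma~\ref{lem:blocks} gives
\[
\{0\}\subseteq Z_u\subseteq\{0\}\cup\{s\in[1,m) : P[m-1-s]=\beta\}.
\]
If $\beta=\alpha$ then $Z_u\cap S=\emptyset$, which proves the first statement. If $\beta\ne\alpha$ then $\beta$ occurs in $P$ at most $m/2$ times, so there are at most $2^{m/2}$ possibilities for $Z_u$. There are at most $m$ cases for $\beta\neq\alpha$, counting all letters outside $P$ as one case.
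\end{proof}

The next lemma adapts the argument of Sapozhenko~\cite{Sapozhenko01} for independent sets in regular graphs.

\begin{lemma}\label{lem:containers}
Let $1\le K\le d$ be an integer. There is a family $\F_1$ of subsets of $[0,m)$ with
\[
|\F_1|\le(ed)^{K^2m/d}\cdot2^{m/2+2m/K}
\]
such that for every independent $X\subseteq[0,Km)$ there is $i\in[0,K)$ with $\{j\in[0,m) : im+j\in X\}\in\F_1$.
\end{lemma}
\begin{proof}
Consider the graph on $[0,Km)$ in which two vertices are adjacent if they differ by an element of $S$. All degrees are at most $2d$, and all but at most $2m$ vertices have degree exactly $2d$. Let $\tau=d/K\ge1$, and let $\Gamma(F)$ denote the set of neighbors of a set $F$.

Start with $F=\emptyset$. As long as some vertex of $X$ has at least $\tau$ neighbors outside $\Gamma(F)$, add it to $F$. At the end $|F|\le Km/\tau$, so the number of possible sets $F$ is at most
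\[
\sum_{j\le Km/\tau}\binom{Km}{j}\le(e\tau)^{Km/\tau}\le(ed)^{K^2m/d}.
\]
Let $A$ be the set of vertices outside $\Gamma(F)$ that have fewer than $\tau$ neighbors outside $\Gamma(F)$. The set $A$ is determined by $F$. It contains $X$, because $X$ is independent and the process has stopped.

We claim that $|A|\le Km/2+2m$. We may assume that $|A|\ge2m$. Counting the edges between $A$ and $\Gamma(F)$ gives
\[
(|A|-2m)(2d-\tau)\le2d\,|\Gamma(F)|\le2d\,(Km-|A|).
\]
Dividing by $2d$ and using $|A|\le Km$, we get $|A|-2m-m/2\le Km-|A|$, and the claim follows.

Hence some interval $[im,(i+1)m)$ contains at most $m/2+2m/K$ vertices of $A$. For each possible $F$ we fix one such $i$, and put into $\F_1$ all subsets of $\{j\in[0,m) : im+j\in A\}$.
\end{proof}

\paragraph{Completing the proof.}
For $k=2$ the theorem follows from $N(P)<2^m$, so assume that $k\ge3$ and hence $d\ge2$. Let $K=\lceil(d/\log d)^{1/3}\rceil\le d$. We claim that every $z\in Z$ is $(\F_0\cup\F_1,K+1)$-covered. Indeed, let $z\ge(K+1)m$, and let $J=[z-(K+1)m,\,z-m)$. If $J$ contains an exceptional location $u$ then $Z_u\in\F_0$. Otherwise $Z\cap J$ is independent, and Lemma~\ref{lem:containers}, applied to a translate of $Z\cap J$, gives $u\in J$ with $Z_u\in\F_1$.

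Recall that $N(P)$ is at most $m$ times the number of entry states. By Lemma~\ref{lem:covered},
\[
\log N(P)\le\frac m2+O\Bigl(\frac mK+\frac{K^2m\log d}{d}+K\log m\Bigr).
\]
The second error term is $O(m/K)$ by the choice of $K$, and so is the third, since $K=O(m^{1/3})$. Finally, $m/K=O(m(\log k/k)^{1/3})$. This proves Theorem~\ref{thm:upper}, and Corollary~\ref{cor:tight} follows by combining it with Theorem~\ref{thm:lower}.\qed

\appendix
\section{Proof of Theorem~\ref{thm:all}}\label{app:all}
We keep the notation of Section~\ref{sec:proof-upper} and assume that $m\ge2$. Lemma~\ref{lem:dichotomy} holds for every value of $k(P)$. By Lemma~\ref{lem:covered}, the $(\F_0,3)$-covered locations have at most $m^{O(1)}2^{m/2}$ entry states. It remains to show that the other locations $z\in Z$ have at most $m^{O(1)}2^{0.989m}$ entry states.

For such a location $z$, let $z_0=z-3m\ge0$. All visited locations in $[z_0,z_0+2m)$ are ordinary, so the set $X=\{j\in[0,2m) : z_0+j\in Z\}$ is independent. We will use the following fact. If $1\le\delta\le m/2$ then $[0,m)$ contains at least $m/4$ disjoint pairs $\{j,j+\delta\}$, because the $m-\delta$ pairs of this form are the edges of disjoint paths. Every pattern falls into at least one of the four cases below.

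\paragraph{Case 1: some $s\in S$ satisfies $s\le m/2$.}
Fix at least $m/4$ disjoint pairs $\{j,j+s\}$ in $[0,m)$. The trace $Z_{z_0}$ does not contain both elements of any of these pairs. So it belongs to a fixed family of at most $2^m(3/4)^{m/4}\le2^{0.9m}$ sets, and we apply Lemma~\ref{lem:covered}. Flammenkamp~\cite{Flammenkamp97} bounded periods of subtraction games under a similar condition.

\paragraph{Case 2: $S$ has two elements $s'>s>m/2$.}
Let $\delta=s'-s$, and fix a set $M$ of size at least $m/4$ such that the pairs $\{j,j+\delta\}$ for $j\in M$ are disjoint and lie in $[0,m)$. If $X$ meets $\{j,j+\delta\}$ then $j+s'=j+\delta+s\notin X$. Hence either $Z_{z_0}$ meets at most $\frac58|M|$ of the pairs, or $Z_{z_0+s'}$ contains at most $\frac38|M|$ elements of $M$.

For a uniformly random subset of $[0,m)$, each of these two counts is a sum of $|M|$ independent indicator variables, and their means are $\frac34|M|$ and $\frac12|M|$. By Hoeffding's inequality~\cite{Hoeffding63}, such a sum falls below its mean by at least $\varepsilon|M|$ with probability at most $e^{-2\varepsilon^2|M|}$. For $\varepsilon=1/8$ this is at most $e^{-m/128}\le2^{-0.011m}$. So one of the two traces belongs to a fixed family of at most $2\cdot2^{0.989m}$ sets, and we apply Lemma~\ref{lem:covered}.

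\paragraph{Case 3: $P[m-1]=\alpha$.}
The block of every ordinary location has length at least $2$. Let $z^*$ be the first visited location that is at least $z_0+m$. Then $z^*<z_0+2m$, so all visited locations in $(z^*-m,z^*)$ are ordinary. By Lemma~\ref{lem:blocks}, no letter of $Q_{z^*}$ has wildcards as both of its neighbors. Splitting the positions into consecutive triples, we see that $Q_{z^*}$ has at most $2^m(7/8)^{\lfloor m/3\rfloor}=O(2^{0.94m})$ possible values. Since $0\le z-z^*\le2m$, Lemma~\ref{lem:branching} completes this case.

\paragraph{Case 4: $P[m-1]\ne\alpha$ and $|S|\le1$.}
We show that $Q_z$ has only $m^{O(1)}$ possible values. If there is no exceptional location smaller than $z-m$, let $z_1=0$. Otherwise, let $u$ be the largest one, and let $z_1\le z$ be the first visited location that is at least $u+m$. The proof of Lemma~\ref{lem:dichotomy} shows that $\{0\}\subseteq Z_u\subseteq\{0\}\cup S$. So by Lemma~\ref{lem:history} the state $Q_{z_1}$ has at most $2m+1$ possible values.

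Let $z_2\le z$ be the first visited location that is at least $\max\{z_1,z-m\}$. Every visited location $v\in[z_1,z_2)$ is ordinary, and its block is $\{v+m-1\}$. By Lemma~\ref{lem:blocks}, a location $v\in[z_1+m,z_2]$ is therefore visited if and only if $v-s\notin Z$ for all $s\in S$. So on this interval membership in $Z$ has period $\pi$, where $\pi=2s<2m$ if $S=\{s\}$, and $\pi=1$ if $S=\emptyset$. By Lemma~\ref{lem:history}, every visited $v\in[z_1+4m,z_2]$ satisfies $v-\pi\in Z$ and $Q_v=Q_{v-\pi}$. Thus $Q_{z_2}=Q_v$ for some visited $v\in[z_1,z_1+4m)$.

By Lemma~\ref{lem:branching}, the state $Q_{z_2}$ has $m^{O(1)}$ possible values. Since $z-z_2\le m$, a second application of the lemma gives the same bound for $Q_z$.\qed

\end{document}
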